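\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof that pseudorandom graphs are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $d$-regular graph on $n$ vertices whose non-trivial eigenvalues are at most $\lambda$ in absolute value. Glock, Munh\'a Correia and Sudakov proved that $G$ is Hamiltonian if $d/\lambda\ge C(\log n)^{1/3}$, and that a constant ratio suffices when $d$ is polynomial in $n$. Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov then showed that a constant ratio always suffices, as Krivelevich and Sudakov had conjectured. We give a short, self-contained proof of this last theorem, and hence of the two earlier ones. It rests on a single extremal choice of a linear forest and a count of P\'osa rotations, and it extends to all $C$-expanders.
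\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is \emph{Hamiltonian} if it has a \emph{Hamilton cycle}, that is, a cycle containing every vertex. The classical sufficient conditions for this, such as Dirac's, apply only to dense graphs. For sparse graphs the basic tool is the rotation technique, with which P\'osa~\cite{Posa} found the threshold for Hamiltonicity in random graphs. His proof uses fresh random edges to close a long path into a cycle, and this step is hard to imitate in a graph that merely looks random.

The usual model for such a graph is an \emph{$(n,d,\lambda)$-graph}: a $d$-regular graph on $n$ vertices, with $d\ge1$, in which all eigenvalues of the adjacency matrix except the largest have absolute value at most $\lambda$. Krivelevich and Sudakov~\cite{KS} proved that these graphs are Hamiltonian once $d/\lambda$ exceeds a function of the form $(\log n)^{1-o(1)}$, and they conjectured that a large constant is enough. The first improvements came twenty years later, from Glock, Munh\'a Correia and Sudakov.

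\begin{thm}[\cite{GMS}]\label{thm:GMS}
\leavevmode
\begin{itemize}
\item[(a)] For some constant $C$, every $(n,d,\lambda)$-graph with $d/\lambda\ge C(\log n)^{1/3}$ is Hamiltonian.
\item[(b)] For each $\alpha>0$ there is $C$ such that every $(n,d,\lambda)$-graph with $d\ge n^\alpha$ and $d/\lambda\ge C$ is Hamiltonian.
\end{itemize}
\end{thm}

\noindent The two parts have separate proofs in~\cite{GMS}, one by robust rotations and one by absorption. Both parts are contained in the conjecture, which was proved by Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov.

\begin{thm}[\cite{DMMPS}]\label{thm:main}
For some constant $C$, every $(n,d,\lambda)$-graph with $d/\lambda\ge C$ is Hamiltonian.
\end{thm}

\noindent In this paper we give a short proof of Theorem~\ref{thm:main}, and therefore of Theorem~\ref{thm:GMS}. We quote only Hall's theorem, the expander mixing lemma, Hoeffding's inequality and the local lemma. The last three are used only to derive two expansion properties, from which the rest follows by elementary arguments. In Section~\ref{sec:concluding} we check these properties for $C$-expanders, and so also recover the more general theorem of~\cite{DMMPS}.

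\subsection{Related work}\label{sec:related}

When $d$ is at least a suitable power of $\log n$, other proofs are available. Ferber, Han, Mao and Vershynin~\cite{FHMV} proved Theorem~\ref{thm:main} for $d\ge\log^6n$. Brada\v{c} and Janzer~\cite{BJ} allowed $\lambda/d$ to be close to $1$ for polylogarithmic $d$, and M\"uyesser~\cite{Muy} gave a shorter proof of this for $d$ of order at least $\log^3n$. These results do not cover Theorem~\ref{thm:GMS}(a), where $d$ can be of order $(\log n)^{2/3}$.

The closest earlier work is~\cite{DMMPS}, and we follow its overall plan: set aside a small linking structure, and cover the other vertices by paths that end at its terminals. Three further ideas come from that paper. They are to rotate linear forests, to use rotations to even out the lengths of the paths, and to join two paths after rotating independently in two groups of paths.

Our linking structure is a version of the \emph{Hamilton router} of Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP}, who pointed out that routers can replace the sorting networks in~\cite{DMMPS}. Its switches are even cycles with added paths, as in~\cite{HMMP,Muy}. We embed it by the method of Friedman and Pippenger~\cite{FP} with rollbacks, as developed by Dragani\'c, Krivelevich and Nenadov~\cite{DKN}. We include proofs of these tools.

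The simplification lies in the covering step, which is the main difficulty, and it has two sources.
\begin{itemize}
\item In~\cite{DMMPS}, merging paths alternates with rebalancing their lengths, and the endpoints are controlled throughout. We ignore the endpoints at first, so that one extremal choice replaces this iteration. The endpoints are prescribed afterwards by a short separate argument (Proposition~\ref{prop:ends}).
\item Both~\cite{GMS} and~\cite{DMMPS} find expanding subsets inside the current path or forest, and must keep them expanding while it changes. We replace all of this by one counting statement (Claim~\ref{claim:flexible}).
\end{itemize}

\section{Outline}\label{sec:outline}

We split the vertices into sets $V_1,V_2,V_3$ with good expansion, and put $k=\lfloor n^{0.9}\rfloor$. Each set serves one of three steps.

\paragraph{Few paths.} Every set $U\supseteq V_1$ can be covered by $k$ disjoint paths. To see this, take a cover with as few paths as possible, and with lengths as even as possible. Suppose that it has more than $k$ paths. Evenness implies that a short run of rotations, started on a short path, touches few vertices. Such runs reach linearly many new endpoints. We show that for any fixed large set $X$, most of these endpoints can be rotated on to linearly many places using only pivots in $X$. Counting pairs then gives two endpoints that can be rotated in disjoint groups of paths. An edge between the two resulting sets reduces the number of paths.

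\paragraph{Prescribed endpoints.} Given $2k$ terminals in $V_3$, we grow disjoint paths from them into $V_2$, covering as many vertices as possible. By maximality, the free end of any one of them can be rotated to linearly many places. The remaining vertices include $V_1$, so we cover them by $k$ paths, whose ends can be rotated too. The two forests are disjoint, so their rotations do not interfere, and we match up their ends one pair at a time. This gives $k$ paths which pair up the terminals in some unknown way.

\paragraph{Closing the cycle.} The terminals belong to a chain of switches built beforehand in $V_3$. Each setting of the switches completes the $k$ paths to a $2$-factor, and a setting with the fewest cycles gives a Hamilton cycle.

\medskip
\noindent Sections~\ref{sec:prel} and~\ref{sec:rot} contain the tools. The first two steps are carried out in Section~\ref{sec:forests} and the third in Section~\ref{sec:cycle}.

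\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

For a vertex set $X$ of a graph $G$, we write $\Gamma(X)$ for the set of vertices with a neighbour in $X$; it may intersect $X$. We write $e(X,Y)$ for the number of pairs $(x,y)\in X\times Y$ with $xy\in E(G)$, and $|H|$ for the number of vertices of a graph $H$. A \emph{linear forest} is a vertex-disjoint union of paths, and its \emph{endpoints} are its vertices of degree at most one. A \emph{cover} of $U\subseteq V(G)$ is a linear forest in $G$ with vertex set $U$ and no isolated vertices. From now on logarithms are binary, $n=|G|$, and
\[
m=\lceil n/1000\rceil,\qquad k=\lfloor n^{0.9}\rfloor .
\]

\subsection{Standard tools}

The following results can be found in~\cite{AS}, apart from the exact form of the third, which is from~\cite{Hoeffding}.
\begin{itemize}
\item \emph{Hall's theorem.} A bipartite graph with parts $A,B$ has a matching covering $A$ if $|\Gamma(X)|\ge|X|$ for all $X\subseteq A$.
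\item \emph{The expander mixing lemma.} Any vertex sets $X,Y$ of an $(n,d,\lambda)$-graph satisfy $\big|e(X,Y)-d|X||Y|/n\big|\le\lambda\sqrt{|X||Y|}$.
\item \emph{Hoeffding's inequality.} For $\varepsilon>0$ we have $\mathbb P\big(\mathrm{Bin}(d,p)\le(p-\varepsilon)d\big)\le e^{-2\varepsilon^2d}$.
\item \emph{The local lemma.} Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others. If $ep(D+1)\le1$, then with positive probability none of them occurs.
\end{itemize}

\subsection{Expansion in pseudorandom graphs}

\begin{defn}
A graph $G$ is \emph{well-expanding} if it has the following two properties.
\begin{itemize}
\item[(E1)] There is an edge between any two disjoint sets of at least $m$ vertices each.
\item[(E2)] There is a partition $V(G)=V_1\cup V_2\cup V_3$ with $V_3\ne\emptyset$ such that, for each $i$, every set $X\subseteq\bigcup_{j\ge i}V_j$ with $|X|\le10m$ satisfies $|\Gamma(X)\cap V_i|\ge7|X|$.
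\end{itemize}
\end{defn}

\begin{thm}\label{thm:general}
Every well-expanding graph with sufficiently many vertices is Hamiltonian.
\end{thm}

\noindent Theorem~\ref{thm:main} follows from this and the next lemma.

\begin{lem}\label{lem:spectral}
If $C$ is sufficiently large, then every $(n,d,\lambda)$-graph with $d/\lambda\ge C$ is well-expanding and has $n>C$.
\end{lem}

\begin{proof}
A graph with an edge has an eigenvalue which is at most $-1$. Hence $\lambda\ge1$ and $n>d\ge C$. Since $dm/n>\lambda$, the mixing lemma gives (E1).

Put each vertex into one of $V_1,V_2,V_3$ uniformly and independently. The probability that a given vertex has fewer than $d/4$ neighbours in some part is at most $3e^{-d/72}$. This event is mutually independent of all but at most $d(d-1)$ of the other such events. As $d$ is large, the local lemma gives a partition in which every vertex has at least $d/4$ neighbours in each part. Suppose that $|X|\le10m\le n/70$ and that $Y=\Gamma(X)\cap V_i$ has size less than $7|X|$. Then $X\neq\emptyset$ and
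\[
d|X|/4\le e(X,Y)\le d|X||Y|/n+\lambda\sqrt{|X||Y|}\le(d/10+3\lambda)|X|,
\]
which is false for $C>20$. This proves (E2).
\end{proof}

\noindent From here to the end of Section~\ref{sec:cycle}, $G$ is a well-expanding graph with partition $V_1,V_2,V_3$, and $n$ is sufficiently large. Applying (E2) to a set of size $10m$ shows that $|V_1|\ge70m$.

\subsection{The Friedman--Pippenger technique}\label{sec:FP}

This subsection follows~\cite{FP,DKN} and is needed only in Section~\ref{sec:cycle}. Let $T$ be a rooted tree in $G[V_3]$. Write $c_T(x)$ for the number of children of $x$, with $c_T(x)=0$ if $x\notin V(T)$. For $X\subseteq V_3$, put
\[
\sigma_T(X)=\big|\Gamma(X)\cap(V_3\setminus V(T))\big|-\sum_{x\in X}\big(2-c_T(x)\big).
\]
We call $T$ \emph{extendable} if every vertex has at most two children and $\sigma_T(X)\ge0$ for all $X\subseteq V_3$ with $|X|\le10m$. For these sets $X$, property (E2) gives
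\begin{equation}\label{eq:sigma}
\sigma_T(X)\ge5|X|-|T|.
\end{equation}
In particular, a single vertex of $V_3$ is an extendable tree.

\begin{lem}\label{lem:FP}
Let $T$ be an extendable tree.
\begin{itemize}
\item[(i)] Deleting a childless vertex other than the root leaves an extendable tree.
\item[(ii)] If $|T|\le10m$ and $v\in V(T)$ has at most one child, then $v$ can be given a new child so that the tree remains extendable.
\end{itemize}
\end{lem}

\begin{proof}
Attaching a new child $w$ to a vertex $v$ changes $\sigma(X)$ by $\mathbf 1[v\in X]-\mathbf 1[w\in\Gamma(X)]$. This is never positive, which proves (i).

For (ii), call $X\subseteq V_3$ \emph{tight} if $|X|\le10m$ and $\sigma_T(X)=0$. By~\eqref{eq:sigma}, tight sets have size at most $2m$. Since $\sigma_T(X\cup Y)+\sigma_T(X\cap Y)\le\sigma_T(X)+\sigma_T(Y)$, the union of two tight sets is tight. So the union $X$ of all tight sets not containing $v$ is tight. As $\sigma_T(X\cup\{v\})\ge0=\sigma_T(X)$ and $c_T(v)<2$, the vertex $v$ has a neighbour $w\in V_3\setminus V(T)$ outside $\Gamma(X)$. Attach $w$ to $v$. The value $\sigma(Y)$ drops, by one, only if $v\notin Y$ and $w\in\Gamma(Y)$, and no such $Y$ is tight.
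\end{proof}

\begin{cor}\label{cor:connect}
Let $h=\lceil\log m\rceil$. Let $T$ be extendable with $|T|\le m$, and let $u,v\in V(T)$ be distinct vertices with at most one child each. Then there are an extendable tree $T'\supseteq T$ and a $u$--$v$ path in $G$ with $2h+3$ edges whose interior is $V(T')\setminus V(T)$. Each vertex of the path gains at most one child, and no other vertex gains any.
\end{cor}

\begin{proof}
Use Lemma~\ref{lem:FP}(ii) to give each of $u,v$ a new child, and to grow a complete binary tree of depth $h$ below each of these two children. This adds fewer than $8m$ vertices. Both binary trees have at least $m$ leaves, so by (E1) an edge of $G$ joins a leaf of one to a leaf of the other. This edge completes the path. Remove all new vertices outside the path by Lemma~\ref{lem:FP}(i).
\end{proof}

\section{P\'osa rotation in linear forests}\label{sec:rot}

\begin{defn}
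Let $x$ be an endpoint of a linear forest $F$ in $G$, and let $u\in V(F)$ be a neighbour of $x$ in $G$. If $u$ and $x$ lie on the same path of $F$, let $y$ be the vertex after $u$ on the subpath from $u$ to $x$. Otherwise let $y$ be any neighbour of $u$ in $F$. Deleting $uy$ and then adding $xu$ gives a linear forest $F'$ on $V(F)$ in which $y$ is an endpoint. We say that $(F',y)$ arises from $(F,x)$ by a \emph{rotation} with \emph{pivot} $u$. The case $y=x$, in which nothing changes, is allowed.

A \emph{rotation sequence} is a sequence $(F_0,x_0),\dots,(F_j,x_j)$, with $j\ge0$, in which each pair arises from the previous one by a rotation. We call $x_0,\dots,x_j$ its \emph{active} vertices, and say that it \emph{ends at} $x_j$.
\end{defn}

\noindent The following facts are immediate by induction on $j$.

\begin{obs}\label{obs:rot}
Let $(F_0,x_0),\dots,(F_j,x_j)$ be a rotation sequence.
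\begin{itemize}
\item[(i)] $F_j$ has as many paths as $F_0$, and $\deg_{F_j}(v)=\deg_{F_0}(v)+\mathbf 1[v=x_0]-\mathbf 1[v=x_j]$ for all $v$.
\item[(ii)] If $F_0$ is a cover of $U$, then only $x_j$ can be isolated in $F_j$. Hence every neighbour of $x_j$ in $U$ can serve as the next pivot.
\item[(iii)] If $W$ is a union of paths of $F_0$ containing $x_0$ and all pivots, then the sequence is a rotation sequence of $F_0[W]$ which leaves the other paths untouched. Hence sequences in two disjoint such sets can be performed together.
\end{itemize}
\end{obs}

\noindent Given the initial forest $F_0$ and a set $S\subseteq V(F_0)$, let $S^+$ consist of the vertices of $S$ and their neighbours in $F_0$. Then $|S^+|\le3|S|$. The next lemma is the observation behind P\'osa's method~\cite{Posa}.

\begin{lem}\label{lem:posa}
If $S$ contains all active vertices of a rotation sequence, then $S^+$ contains all its pivots.
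\end{lem}

\begin{proof}
Let $u\notin S$ be a pivot, and consider the first rotation with pivot $u$. A rotation changes only edges between its pivot and active vertices, so the edges at $u$ have not changed so far. The edge deleted now therefore belongs to $F_0$, and it joins $u$ to an active vertex.
\end{proof}

\section{Linear forests with few paths and prescribed endpoints}\label{sec:forests}

\subsection{Covers with few paths}

\begin{prop}\label{prop:few}
Every set $U$ with $V_1\subseteq U\subseteq V(G)$ has a cover with exactly $k$ paths.
\end{prop}

\noindent We first check that $U$ has a cover. Given $X\subseteq U$, the set $I=X\setminus\Gamma(X)$ is independent, so $|I|<2m$ by (E1). Also $\Gamma(I)$ is disjoint from $X$. By (E2),
\[
|\Gamma(X)\cap U|\ge|X\setminus I|+|\Gamma(I)\cap V_1|\ge|X|.
\]
Hall's theorem, applied to two copies of $U$, gives a permutation of $U$ that maps every vertex to a neighbour. Each orbit is the vertex set of a path with at least two vertices, and these paths form a cover.

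A cover with fewer than $k$ paths has a path with at least four vertices, since $|U|>3k$, and cutting this path in the middle gives a cover with one more path. So it suffices to find a cover with at most $k$ paths.

Choose a cover $F$ of $U$ with as few paths as possible and, subject to this, with $\sum_P n^{|P|}$ as small as possible, where $P$ ranges over its paths. Suppose for a contradiction that $F$ has more than $k$ paths, and so more than $n^{0.9}$. Call a path of $F$ \emph{short} if it has at most $2n^{0.1}$ vertices. At most $n^{0.9}/2$ paths are not short, so the short paths have at least $n^{0.9}$ endpoints in total.

Call a set \emph{closed} if it is a union of vertex sets of paths of $F$. A \emph{run} is a rotation sequence starting from $(F,x_0)$, where $x_0$ is an endpoint of a short path. Its \emph{support} is the smallest closed set containing $x_0$ and all pivots. Put
\[
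\tau=\lceil0.1\log n\rceil,\qquad w=n^{0.4}.
\]

\begin{claim}\label{claim:support}
A run with at most $\tau+1$ rotations has support of size at most $w$.
\end{claim}

\begin{proof}
As $4^{\tau+1}\cdot2n^{0.1}\le32n^{0.3}\le w$, it suffices to show that one rotation multiplies the size of the support by at most $4$. Consider a run with support $W$, and suppose that the next pivot $u$ lies on a path $Q$ of $F$ which is disjoint from $W$ and has $|Q|>3|W|$. This path is still intact, and some component $Q'$ of $Q-u$ has more than $|W|$ vertices.

Rotate with pivot $u$, deleting the edge between $u$ and $Q'$. The new active vertex lies on $Q'$ and is not isolated, so we obtain a cover with as many paths as $F$. It agrees with $F$ outside $W\cup V(Q)$. Inside this set it consists of $Q'$ and of paths on the remaining $|W|+|Q|-|Q'|<|Q|$ vertices. All these paths are shorter than $Q$, so together they contribute at most $n\cdot n^{|Q|-1}=n^{|Q|}$ to the sum. The paths of $F$ in $W\cup V(Q)$ contribute more, contrary to the choice of $F$.
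\end{proof}

\begin{claim}\label{claim:reach}
Let $Z$ be a closed set with $|Z|\le n^{0.9}/2$. Then there are a set $A$ of $3m$ vertices and, for each $a\in A$, a run $\rho_a$ ending at $a$ with the following properties. It has at most $\tau$ rotations, its support is disjoint from $Z$, and all its active vertices lie in $A$.
\end{claim}

\begin{proof}
Let $A_i$ be the set of vertices at which some run ends that has at most $i$ rotations and support disjoint from $Z$. These sets are nested, and $|A_0|\ge n^{0.9}/2\ge|Z|$. Every vertex of $(\Gamma(A_i)\cap V_1)\setminus Z$ can serve as the next pivot of such a run, and so lies in $A_{i+1}^+$ by Lemma~\ref{lem:posa}. If $|A_i|<3m$, then (E2) gives
\[
3|A_{i+1}|\ge7|A_i|-|Z|\ge6|A_i|.
\]
Since $2^\tau|A_0|\ge n/2>3m$, there is a least $i\le\tau$ with $|A_i|\ge3m$. Choose $A$ of size $3m$ with $A_{i-1}\subseteq A\subseteq A_i$, where $A_{-1}=\emptyset$. For $a\in A$, let $\rho_a$ be a run showing that $a\in A_i$. Its earlier active vertices lie in $A_{i-1}$.
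\end{proof}

\noindent Suppose that $A$ and the runs $\rho_a$ are as in Claim~\ref{claim:reach}, and let $X\subseteq U$. Let $S_a(X)$ be the set of vertices at which we can end by continuing $\rho_a$ with any number of rotations whose pivots lie in $X$. Note that $a\in S_a(X)$. We call $a$ \emph{$X$-flexible} if $|S_a(X)|\ge m$.

\begin{claim}\label{claim:flexible}
If $|X|\ge16m$, then fewer than $m$ vertices of $A$ fail to be $X$-flexible.
\end{claim}

\begin{proof}
Otherwise the sets $S_a(X)$ of size less than $m$ together contain at least $m$ vertices. Adding them one at a time, we obtain a union $S$ of some of them with $m\le|S|<2m$.

Suppose that $u\in X$ has a neighbour $z\in S$, say $z\in S_a(X)\subseteq S$. Take a continuation of $\rho_a$ with pivots in $X$ that ends at $z$, and rotate once more with pivot $u$. All active vertices of the resulting run lie in $A\cup S$, so $u\in(A\cup S)^+$ by Lemma~\ref{lem:posa}. Thus there is no edge between the disjoint sets $S$ and $X\setminus(A\cup S)^+$. As $|(A\cup S)^+|\le15m$, this contradicts (E1).
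\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
Apply Claim~\ref{claim:reach} with $Z=\emptyset$ to obtain a set $A$ and runs with supports $W_a$, $a\in A$. Now let $Z$ be the set of vertices which lie in $W_a$ for more than $m/w$ vertices $a\in A$. This set is closed, and by Claim~\ref{claim:support},
\[
|Z|\le\frac{3mw}{m/w}=3n^{0.8}\le n^{0.9}/2.
\]
Apply Claim~\ref{claim:reach} again with this $Z$ to obtain a set $B$ and runs with supports $W'_b$, $b\in B$. Each $W'_b$ has at most $w$ vertices and avoids $Z$, so it meets $W_a$ for at most $m$ vertices $a\in A$.

Every path of $F$ has fewer than $m$ vertices. Indeed, a longer path would be disjoint from $A$ by Claim~\ref{claim:support}, as $m>w$. By (E1) it would contain a neighbour of some $a\in A$, and using this neighbour as a further pivot would contradict the same claim. Since $|U|\ge70m$, we can therefore partition $U$ into closed sets $X$ and $X'$ of size at least $17m$ each.

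We now look for a pair $(a,b)\in A\times B$ such that
\begin{itemize}
\item $W_a$ and $W'_b$ are disjoint,
\item $a$ is $(X\setminus W'_b)$-flexible, and
\item $b$ is $(X'\setminus W_a)$-flexible.
\end{itemize}
The first condition fails for at most $3m^2$ pairs. By Claim~\ref{claim:flexible}, applied for each fixed $b$, the second fails for fewer than $3m^2$ pairs. The same holds for the third, by fixing $a$. There are $9m^2$ pairs, so one of them satisfies all three conditions.

For this pair, the closed sets $W_a\cup(X\setminus W'_b)$ and $W'_b\cup(X'\setminus W_a)$ are disjoint. Runs inside the first can end at $m$ different vertices, and so can runs inside the second. By (E1) we can choose one run of each kind so that they end at adjacent vertices $z$ and $z'$. Perform both runs, using Observation~\ref{obs:rot}(iii). Then $z$ and $z'$ are endpoints of different paths, and no other vertex is isolated. Adding the edge $zz'$ gives a cover of $U$ with fewer paths than $F$, a contradiction.
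\end{proof}

\subsection{Prescribing the endpoints}

\begin{prop}\label{prop:ends}
Let $R\subseteq K\subseteq V_3$ with $|R|=2k$. Then $G$ contains $k$ vertex-disjoint paths whose endpoints are the vertices of $R$, and whose interiors are non-empty and partition $V(G)\setminus K$.
\end{prop}

\begin{proof}
A \emph{rooted forest} is a set of $2k$ vertex-disjoint paths in $G[R\cup V_2]$, one starting at each vertex of $R$. The first vertex of each path is its \emph{root} and the last is its \emph{tip}. We allow paths with one vertex, so rooted forests exist. Let $Y$ be the vertex set of a rooted forest with as many vertices as possible, and put $U=V(G)\setminus(K\cup Y)$. Then $U\supseteq V_1$, so Proposition~\ref{prop:few} applies to $U$.

Choose a rooted forest $J$ on $Y$, a cover $F$ of $U$ with $k$ paths, and a matching $M$ in $G$ between the tips of $J$ and the endpoints of $F$, so that $|M|$ is as large as possible. If $|M|=2k$, then $J\cup M\cup F$ consists of the required paths. Suppose instead that some tip $x$ of $J$ and some endpoint $x'$ of $F$ are unmatched.

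Consider the rotation sequences from $(J,x)$ with pivots in $V_2$ which obey the following rule: if the pivot is not on the path of the current active vertex, we delete the edge leading from the pivot towards its root. Each such rotation produces a rooted forest on $Y$ in which the new active vertex replaces the old one as a tip, and the other tips stay the same. Let $S\subseteq Y$ be the set of vertices at which these sequences end. By the maximality of $Y$, every vertex of $\Gamma(S)\cap V_2$ lies in $Y$. Such a vertex is not a root, so it can serve as a further pivot. Lemma~\ref{lem:posa} now gives $|\Gamma(S)\cap V_2|\le3|S|$. As $S$ is a non-empty subset of $V_2\cup V_3$, property (E2) forces $|S|>10m$.

Similarly, let $S'\subseteq U$ be the set of vertices at which rotation sequences from $(F,x')$ end. Observation~\ref{obs:rot}(ii) and Lemma~\ref{lem:posa} give $|\Gamma(S')\cap V_1|\le3|S'|$, so $|S'|>10m$.

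Since $F$ has only $2k\le m$ endpoints, (E1) gives an edge $zz'$ with $z\in S$ and $z'\in S'$ such that $z'$ is not an endpoint of $F$. Rotate $J$ so that $z$ replaces $x$ as a tip, and rotate $F$ by a sequence ending at $z'$. By Observation~\ref{obs:rot}(i), the latter gives a cover with $k$ paths in which $z'$ replaces $x'$ as an endpoint. Then $M\cup\{zz'\}$ is a larger matching, a contradiction.
\end{proof}

\section{Hamilton cycles from a chain of switches}\label{sec:cycle}

Let $h=\lceil\log m\rceil$ and $\ell=h+2$. A \emph{switch} consists of a cycle
\[
v_0v_1\cdots v_{\ell-1}v_\ell v_{-(\ell-1)}\cdots v_{-1}v_0
\]
and, for each $2\le j\le\ell-1$, a path from $v_j$ to $v_{-j}$ called a \emph{rung}. The rungs are disjoint and meet the cycle only in their endpoints. Write $s=v_0$, $t=v_\ell$, $p=v_1$ and $q=v_{-1}$. Using cycle edges and rungs (written $\leadsto$) alternately, we obtain a path
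\[
v_{-1}v_{-2}\leadsto v_2v_3\leadsto v_{-3}v_{-4}\leadsto\cdots v_\ell
\]
through all vertices of the switch except $v_0$ and $v_1$. By symmetry, the vertices of the switch can be partitioned in two ways, which we call its \emph{states}:
\begin{itemize}
\item into the edge $sp$ and a $q$--$t$ path;
\item into the edge $sq$ and a $p$--$t$ path.
\end{itemize}

\begin{lem}\label{lem:chain}
$G[V_3]$ contains vertex-disjoint switches $L_1,\dots,L_{k-1}$, with special vertices $s_i,t_i,p_i,q_i$ in $L_i$, such that $t_is_{i+1}\in E(G)$ for all $1\le i\le k-2$.
\end{lem}

\begin{proof}
We grow an extendable tree which contains all vertices used so far, starting from a single vertex $s_1$. Suppose that $s_i$ has just been added. Give it a child by Lemma~\ref{lem:FP}, and join $s_i$ to this child by Corollary~\ref{cor:connect}. This creates a cycle of length $2h+4=2\ell$, on which every vertex other than $v_0=s_i$ has at most one child. We can therefore add the rungs one at a time by Corollary~\ref{cor:connect}, and then give $t_i=v_\ell$ a new child $s_{i+1}$. Each switch has at most $2\ell^2$ vertices. So between these operations the tree has at most $2k\ell^2\le m$ vertices, as they require.
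\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take the switches from Lemma~\ref{lem:chain}, let $K$ be the union of their vertex sets, and let
\[
R=\{s_1,t_{k-1}\}\cup\{p_i,q_i:1\le i\le k-1\}.
\]
Then $|R|=2k$. Let $P_1,\dots,P_k$ be the paths given by Proposition~\ref{prop:ends}. For any choice of states, the paths inside the switches, the edges $t_is_{i+1}$ and the paths $P_1,\dots,P_k$ together form a spanning $2$-regular subgraph of $G$. Choose the states so that this subgraph has as few cycles as possible.

We claim that the two paths inside each switch $L_i$ lie on the same cycle. If not, assume by symmetry that $L_i$ is in the first state. One cycle then consists of the edge $s_ip_i$ and a $p_i$--$s_i$ path outside $L_i$. Another consists of a $q_i$--$t_i$ path inside $L_i$ and a $t_i$--$q_i$ path outside it. Changing the state of $L_i$ merges these two cycles and leaves the others unchanged, a contradiction.

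So each switch lies on a single cycle, and because of the edges $t_is_{i+1}$ this is the same cycle for all switches. Every $P_j$ has its endpoints in $K$, so it lies on this cycle too. We have found a Hamilton cycle.
\end{proof}

\noindent Together with Lemma~\ref{lem:spectral}, this proves Theorem~\ref{thm:main} and hence Theorem~\ref{thm:GMS}.

\section{Concluding remarks}\label{sec:concluding}

Regularity and eigenvalues were used only in Lemma~\ref{lem:spectral}, and they can be avoided. Following~\cite{DMMPS}, call a graph on $n\ge3$ vertices a \emph{$C$-expander} if $|\Gamma(X)\setminus X|\ge C|X|$ whenever $|X|<n/2C$, and there is an edge between any two disjoint sets of size at least $n/2C$. The standard device of removing a maximal non-expanding set reduces the main theorem of~\cite{DMMPS} to Theorem~\ref{thm:general}.

\begin{thm}[\cite{DMMPS}]
If $C$ is sufficiently large, then every $C$-expander is Hamiltonian.
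\end{thm}

\begin{proof}
Let $G$ be a $C$-expander and put $\mu=n/2C\le m$. If $\mu\le1$, then $G$ is complete. Otherwise $n$ is large and (E1) holds, so it remains to check (E2).

Given a set $W$ of $\lceil n/4\rceil$ vertices, let $B=B(W)$ be a maximal set with $|B|<\mu$ and $|\Gamma(B)\cap(W\setminus B)|\le14|B|$. We claim that
\begin{equation}\label{eq:core}
|\Gamma(X)\cap(W\setminus B)|\ge14|X|\quad\text{for all }X\subseteq V(G)\setminus B\text{ with }|X|\le10m.
\end{equation}
If $X$ violates this, then $B'=B\cup X$ satisfies $|\Gamma(B')\cap(W\setminus B')|\le14|B'|$, so $|B'|\ge\mu$ by maximality. Fewer than $\mu$ vertices then lie outside $B'\cup\Gamma(B')$. Hence $|W|\le15|B'|+\mu\le166m<n/4$, a contradiction.

Take any set $W_1$ of size $\lceil n/4\rceil$, and let $B_1=B(W_1)$. Hall's theorem, applied with $14$ copies of each vertex of $B_1$, gives a set $N$ of size $14|B_1|$ in which every $X\subseteq B_1$ has at least $14|X|$ neighbours. Any set $X$ with $|X|\le10m$ has at least half of its vertices inside $B_1$ or at least half outside. By the choice of $N$ or by~\eqref{eq:core}, it has at least $7|X|$ neighbours in $W_1\cup N$.

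Next choose $W_2$ disjoint from $W_1\cup N$, and then $W_3$ disjoint from $W_1\cup N\cup W_2\cup B(W_2)$, both of size $\lceil n/4\rceil$. This is possible as $3\lceil n/4\rceil+15\mu\le n$. Put $V_2=W_2\setminus B(W_2)$ and $V_3=W_3\setminus B(W_3)$, and let $V_1\supseteq W_1\cup N$ consist of all other vertices. Then (E2) holds for $i=1$ by the previous paragraph, and for $i=2,3$ by~\eqref{eq:core}.
\end{proof}

\noindent We have not tried to optimise $C$. The proof needs edges between all pairs of sets of small linear size, so it does not address the conjecture, discussed in~\cite{BJ,Muy}, that $\lambda\le(1-\delta)d$ forces a Hamilton cycle whenever $d$ is large in terms of $\delta$.

\end{document}
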